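\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\H{\mathbb H}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\E{\mathbb E}
\def\MV{\mathcal V}

\begin{document}

\title[Weighted Alexandrov-Fenchel inequalities without curvature flows]{Weighted Alexandrov-Fenchel type inequalities in hyperbolic space without curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Wu's Alexandrov-Fenchel type inequalities with convex weight for static convex hypersurfaces in $\H^n$, including the equality case. No partial differential equation is solved. The weight is removed by Crofton's formula and Jensen's inequality. What remains follows from the Euclidean Alexandrov-Fenchel inequality and a dilation of the Poincar\'e ball. The proof needs a weaker condition on the weight and also covers the mean curvature case.
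\end{abstract}

\maketitle

\section{Introduction}

For convex bodies $K,L\subset\R^n$, let $\MV_j=\MV(K[n-j],L[j])$ be the mixed volume of $n-j$ copies of $K$ and $j$ copies of $L$. The classical Alexandrov-Fenchel inequality \cite[\S7.3]{Sch} gives
\begin{equation}\label{AF}
\MV_j^2\geq \MV_{j-1}\MV_{j+1},\qquad 1\leq j\leq n-1.
\end{equation}
When $L$ is a ball, it implies that balls minimize each quermassintegral among convex bodies for which one of lower index is prescribed.

Now let $\Omega$ be a bounded convex domain in hyperbolic space $\H^n$ with smooth boundary $\Sigma$, outward unit normal $\nu$ and normalized mean curvatures $H_0=1,H_1,\dots,H_{n-1}$. Up to a constant factor, the quermassintegral $W_k(\Omega)$ is the measure of the totally geodesic $k$-planes that meet $\Omega$ \cite{San,Sol}. With the normalization $W_0={\rm Vol}(\Omega)$, $W_1=|\Sigma|/(n-1)$, one has
\begin{equation}\label{rec}
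\int_\Sigma H_{k-1}\,d\mu=(n-k)W_k+(k-1)W_{k-2},\qquad 2\leq k\leq n-1,
\end{equation}
and, under a variation with normal speed $F$,
\begin{equation}\label{var}
W_k'=\int_\Sigma FH_k\,d\mu,\qquad 0\leq k\leq n-1
\end{equation}
(see \cite{Sol,WX}). The hyperbolic Alexandrov-Fenchel inequalities among the $W_k$ were proved by Wang and Xia \cite{WX} for h-convex domains. A recent preprint of Wei and Zhang \cite{WZh} obtains them for all convex bodies by a variational analysis of curvature measures.

Weighted inequalities involve the distance $r$ to a fixed origin. We write
\[
V=\cosh r,\qquad \Phi=V-1,\qquad u=\langle\sinh r\,\partial_r,\nu\rangle .
\]
Following Brendle and Wang \cite{BW}, we call $\Omega$ \emph{static convex} if the second fundamental form of $\Sigma$ satisfies
\[
h_{ij}>\frac uV\,g_{ij}>0 .
\]
Sharp lower bounds for $\int_\Sigma VH_k\,d\mu$ were found in \cite{BHW,dLG,GWW,HLW,HL}, and for $\int_\Sigma \Phi H_k\,d\mu$ in \cite{WZ}. Kwong and Wei \cite{KW} treated general convex weights in $\R^n$, and in $\H^n$ for $k=1$. Wu \cite{Wu} then treated convex weights in $\H^n$ for $k\geq2$. We give a new proof of Wu's theorem, in the following slightly stronger form. Here $B_r$ is the geodesic ball of radius $r$ centered at the origin, and $\omega=|\S^{n-1}|$.

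\begin{theo}\label{main}
Let $\Omega\subset\H^n$ be a bounded static convex domain with smooth boundary $\Sigma$, and let $1\leq k\leq n-1$. Let $f\in C^2(0,\infty)$ be positive and convex, with
\begin{equation}\label{fcond}
sf'(s)\geq f(s).
\end{equation}
Then
\begin{equation}\label{ineq1}
\int_\Sigma f(\Phi)H_k\,d\mu\geq\chi_k\circ f_l^{-1}\big(W_l(\Omega)\big),\qquad 0\leq l\leq k,
\end{equation}
and
\begin{equation}\label{ineq2}
\int_\Sigma f(\Phi)H_k\,d\mu\geq\chi_k\circ h^{-1}\Big(\int_\Omega\cosh r\,dv\Big),
\end{equation}
where $\chi_k(r)=\int_{\partial B_r}f(\Phi)H_k\,d\mu$, $f_l(r)=W_l(B_r)$ and $h(r)=\frac\omega n\sinh^nr$. Equality holds in any one of these inequalities if and only if $\Omega$ is a geodesic ball centered at the origin.
\end{theo}

Theorem 1.1 of \cite{Wu} is the case in which $k\geq 2$ and $sf'(s)\geq\frac k{k-1}f(s)$. Its proof differentiates $\int_\Sigma f(\Phi)H_k\,d\mu$ along a fully nonlinear parabolic flow. It depends on the long-time existence and convergence of that flow (Scheuer and Xia \cite{SX}), on the preservation of static convexity (Hu and Li \cite{HL}), and on Brendle's Heintze-Karcher inequality \cite{B}. We use none of these results, nor those of \cite{WZh}. Apart from standard identities, we need only Crofton's formula, \eqref{AF} and the Euclidean isoperimetric inequality.

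To describe the proof, put $U_j=\int_\Sigma uH_j\,d\mu$. Let $r_j$ and $s_j$ be the radii of the centered balls that have the same $W_j$ and the same $U_j$ as $\Omega$, respectively. The right sides of \eqref{ineq1} and \eqref{ineq2} are $\chi_k(r_l)$ and $\chi_k(s_0)$, so the theorem follows from three facts:
\begin{enumerate}
\item[(A)] $s_0\leq s_1\leq\dots\leq s_{n-1}$;
\item[(B)] $\int_\Sigma f(\Phi)H_k\,d\mu\geq\chi_k(\max\{r_k,r_{k-1},s_k\})$;
\item[(C)] $r_{j-2}\leq\max\{r_j,s_j\}$ for $2\leq j\leq n-1$.
\end{enumerate}

Fact (A) was conjectured in \cite{HL} and is due to Xu \cite{Xu}, who discovered that the $U_j$ are Euclidean mixed volumes; see also Bi and Hu \cite{BH}. The underlying projection comes from \cite{LX,HLWX}. We include a proof of (A) and claim no novelty for it. To our knowledge (B) and (C) are new. The proof of (B) applies to the projections of $\Omega$ a convexity argument familiar from weighted isoperimetric problems, as in \cite{BBMP}. The proof of (C) is a differential inequality along an explicit dilation. It is in the spirit of \cite{dLG,GWW}, where $\int_\Sigma VH_k\,d\mu$ is followed along other deformations.

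Section 2 contains the preliminaries and (A). Section 3 proves (B), and is the only place where the weight is estimated. In Section 4 we prove (C) and Theorem \ref{main}.

\section{Preliminaries}

Let $T_{j-1}$ be the Newton tensor of $\Sigma$, which is positive definite when $h_{ij}>0$. We use the standard identity (see e.g.\ \cite{GL})
\begin{equation}\label{div}
{\rm div}\,(T_{j-1}\nabla V)=j\tbinom{n-1}{j}\,(VH_{j-1}-uH_j),\qquad 1\leq j\leq n-1.
\end{equation}
Set $U_n=\int_\Sigma VH_{n-1}\,d\mu$. By the divergence theorem and \eqref{div},
\[
U_0=n\int_\Omega V\,dv,\qquad U_j=\int_\Sigma VH_{j-1}\,d\mu\quad(1\leq j\leq n).
\]
For centered balls and $0\leq j\leq n-1$ we have
\[
f_j'(r)=\omega\sinh^{n-1-j}r\,\cosh^jr,\qquad \varphi_j(r):=U_j(B_r)=f_j'(r)\sinh r .
\]
Both $f_j$ and $\varphi_j$ are increasing bijections of $(0,\infty)$, and by definition $W_j=f_j(r_j)$ and $U_j=\varphi_j(s_j)$. Note that $\varphi_0=nh$ and $\chi_k=f(\Phi)f_k'$.

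The first two assertions of the next lemma are due to Xu \cite{Xu}. The third is \cite[Proposition 3.1]{HL}.

\begin{lemm}\label{mixed}
Let $\Omega$ be static convex and $1\leq j\leq n-1$. Then
\begin{enumerate}
\item[(i)] $U_j^2\geq U_{j-1}U_{j+1}$;
\item[(ii)] $U_{j-1}/U_j\leq\tanh s_j$, or equivalently $s_{j-1}\leq s_j$;
\item[(iii)] under a variation with normal speed $F$,
\[
U_j'=\int_\Sigma\big(j\,uH_{j-1}+(n-j)VH_j\big)F\,d\mu .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
In the hyperboloid model a point is $X=(x,V)\in\R^{n,1}$, with $V^2=1+|x|^2$. Let $K\subset\R^n$ be the image of $\overline\Omega$ under $X\mapsto x$. Let $N$, $h^E_{ij}$ and $dA$ be the Euclidean outward unit normal, second fundamental form and area element of $\partial K$. Put $p=x\cdot N$ and $q=\sqrt{1+p^2}$. Then
\begin{equation}\label{proj}
\nu=\frac{(N+px,\;pV)}q,\qquad \frac uV=\frac pq,\qquad V\,d\mu=q\,dA,\qquad h_{ij}=\frac{h^E_{ij}}q+\frac uV\,g_{ij}.
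\end{equation}
Indeed, the first vector has unit length and is orthogonal to $X$ and to $T\Sigma$, and $u$ is its last component. The third formula follows from $g_{ij}=x_i\cdot x_j-V_iV_j$. The fourth follows from $h_{ij}=-\langle X_{ij},\nu\rangle$ and $VV_{ij}=x\cdot x_{ij}+g_{ij}$, where subscripts on $X,x,V$ denote partial derivatives.

By \eqref{proj}, $K$ is a convex body of positive curvature with support function $p(N)>0$. Hence $q(N)$ is the support function of a convex body $L$, since its homogeneous extension $(|N|^2+p(N)^2)^{1/2}$ is convex. The gradient of this extension is $(N+px)/q$, the spatial part of $\nu$. Let $A_K$ and $A_L$ be the differentials of $N\mapsto x$ and $N\mapsto(N+px)/q$ on $\S^{n-1}$. The Weingarten map $\mathcal W$ of $\Sigma$ satisfies $d\nu=dX\circ\mathcal W$, so $A_K^{-1}A_L$ is conjugate to $\mathcal W$. Also $\det A_K\,dN=dA$.

Mixed volumes are symmetric and multilinear in the support functions, and are integrals of mixed discriminants \cite[\S5.3]{Sch}. Thus for every smooth function $\eta$ on $\S^{n-1}$ and $0\leq i\leq n-1$,
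\begin{equation}\label{mv}
n\MV(\eta,K[n-1-i],L[i])=\int_{\S^{n-1}}\eta\,H_i(A_K^{-1}A_L)\det A_K\,dN=\int_\Sigma\frac\eta q\,VH_i\,d\mu .
\end{equation}
Taking $\eta=p$ and $\eta=q$ gives $U_i=n\MV(K[n-i],L[i])$ for $0\leq i\leq n$. So (i) is \eqref{AF}. Under a variation with normal speed $F$, \eqref{proj} gives $p'=F(N+px)\cdot N/q=Fq$, and hence $q'=Fp$. So (iii) follows from multilinearity and \eqref{mv}.

For (ii), let $\xi=U_{j-1}/U_j$. By (i), $U_{n-1}\geq\xi U_n$ and $U_j\geq\xi^{n-j}U_n$. With $dS=\det A_L\,dN$, the triangle inequality in $\R^2$ and the isoperimetric inequality for $L$ give
\[
U_n^2=\Big(\int\sqrt{1+p^2}\,dS\Big)^2\geq|\partial L|^2+U_{n-1}^2\geq\big((\omega/U_n)^{2/n}+\xi^2\big)U_n^2 .
\]
Thus $\xi<1$ and $U_j\geq\omega\,\xi^{n-j}(1-\xi^2)^{-n/2}=\varphi_j({\rm artanh}\,\xi)$, that is, $\xi\leq\tanh s_j$. This is equivalent to $s_{j-1}\leq s_j$ because $\varphi_{j-1}=\varphi_j\tanh$.
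\end{proof}

\section{Weighted curvature integrals and Crofton's formula}

In this section we assume only that $h_{ij}>0$ and $u>0$, and we fix $1\leq k\leq n-1$. We work in the Klein model, where the point with polar coordinates $(r,\theta)$ is $y=(\tanh r)\theta$. Then $\overline\Omega$ is a smooth Euclidean convex body of positive curvature with the origin in its interior.

The $k$-planes at distance $r>0$ from the origin are the flats $(\tanh r)\theta+P$, where $\theta\in\S^{n-1}$ and $P$ is a $k$-dimensional subspace of $\theta^\perp$. Let $\E$ denote the mean over all pairs $(\theta,P)$ for the $O(n)$-invariant probability measure. The invariant measure on $k$-planes is a constant multiple of the product of this measure with $\sinh^{n-1-k}r\cosh^kr\,dr$ \cite[Chapter 17]{San}. Let $\rho=\rho(\theta,P)$ be the largest $r$ for which the flat meets $\overline\Omega$. Integrating in $r$, and fixing the constant by testing on balls, we obtain Crofton's formula in the form
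\begin{equation}\label{crofton}
W_k=\E\,f_k(\rho).
\end{equation}
The same formula holds for $k-1$. Replacing $P$ by a random hyperplane of $P$ cannot increase $\rho$, so
\begin{equation}\label{crofton2}
W_{k-1}\leq\E\,f_{k-1}(\rho).
\end{equation}

Let $w$ be the Euclidean support function of $\overline\Omega$. Since $\tanh\rho$ is the radial function of the orthogonal projection of $\overline\Omega$ to $P^\perp$,
\begin{equation}\label{min}
\tanh\rho=\min\Big\{\frac{w(N)}{\theta\cdot N}:\ N\in\S^{n-1}\cap P^\perp,\ \theta\cdot N>0\Big\}.
\end{equation}
For a minimizer $N$, the supporting hyperplane with normal $N$ contains the flat $(\tanh\rho)\theta+P$. Hence the flat meets $\overline\Omega$ at a single point $y=y(\theta,P)\in\Sigma$, and $N$ is the Euclidean normal there. In particular the minimizer is unique, and $\rho$ and $y$ are continuous in $(\theta,P)$. The flat is at distance $\rho$ from the origin, it contains $y$, and it lies in the tangent hyperplane at $y$. That hyperplane is at distance ${\rm arsinh}\,u(y)$ from the origin. Therefore
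\begin{equation}\label{contact}
r(y)\geq\rho,\qquad u(y)\leq\sinh\rho .
\end{equation}

\begin{lemm}\label{kubota}
For every continuous function $\eta$ on $\Sigma$,
\begin{equation}\label{kub}
\int_\Sigma\eta\,uVH_k\,d\mu=\E\big[\eta(y)\,\varphi_k(\rho)\cosh\rho\big].
\end{equation}
\end{lemm}

\begin{proof}
We may assume that $\eta$ is smooth, and we view it as a function of $N$. For small $|\varepsilon|$, $(1+\varepsilon\eta)w$ is the support function of a smooth convex body. We differentiate \eqref{crofton} for these bodies at $\varepsilon=0$.

Up to a tangential term, the boundary moves with velocity $\eta y$. The Euclidean position vector $y$ is the vector field $\sinh r\cosh r\,\partial_r$, so the hyperbolic normal speed is $\eta uV$. By \eqref{var}, the derivative of $W_k$ is the left side of \eqref{kub}.

Let $\rho_\varepsilon$ and $N_\varepsilon$ be given by \eqref{min} for the perturbed body. Testing each minimum with the other minimizer gives
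\[
1+\varepsilon\eta(N_\varepsilon)\leq\frac{\tanh\rho_\varepsilon}{\tanh\rho}\leq1+\varepsilon\eta(N),
\]
and $N_\varepsilon\to N$ by uniqueness. Hence $(\rho_\varepsilon-\rho)/\varepsilon$ is uniformly bounded and tends to $\eta(y)\sinh\rho\cosh\rho$. By dominated convergence, the derivative of $\E f_k(\rho_\varepsilon)$ is the right side of \eqref{kub}.
\end{proof}

\begin{prop}\label{jensen}
Suppose that $h_{ij}>0$ and $u>0$ on $\Sigma$, and let $f$ be as in Theorem \ref{main}. Then
\[
\int_\Sigma f(\Phi)H_k\,d\mu\geq\chi_k\big(\max\{r_k,r_{k-1},s_k\}\big),
\]
with equality only if $\Omega$ is a ball centered at the origin.
\end{prop}

\begin{proof}
By \eqref{fcond}, $f(\Phi)/\Phi$ is non-decreasing in $r$, and hence so is $f(\Phi)/V$. Take $\eta=f(\Phi)/(uV)$ and $\eta=1/V$ in \eqref{kub}. Using \eqref{contact}, we get
\begin{equation}\label{two}
\int_\Sigma f(\Phi)H_k\,d\mu\geq\E\,\chi_k(\rho),\qquad U_k\leq\E\,\varphi_k(\rho).
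\end{equation}

We claim that $\chi_k'/\psi'$ is positive and strictly increasing for $\psi=f_{k-1}$, $f_k$ and $\varphi_k$. The first two cases follow from
\[
\frac{\chi_k'}{f_{k-1}'}=f'(\Phi)V+kf(\Phi)+(n-1-k)\frac{f(\Phi)}\Phi\,\frac{V^2}{V+1},\qquad
\frac{\chi_k'}{f_k'}=\frac{\chi_k'}{f_{k-1}'}\tanh r .
\]
For the third, put $\xi=\tanh r$, $D=n-k+k\xi^2$ and $\gamma=f(\Phi)/\sinh r$. Then $\chi_k=\gamma\varphi_k$ and $\chi_k'/\varphi_k'=\gamma+\xi\gamma'/D$. We have $\gamma'=f'(\Phi)-\gamma/\xi$, and $\gamma/\xi<f(\Phi)/\Phi$, so $0<\gamma'<f'(\Phi)$. Since $f''\geq0$,
\[
(\xi\gamma')'\geq(1-\xi^2)f'(\Phi)-\gamma'\geq-\xi^2\gamma' .
\]
As $D\geq1$ and $D^2\geq4k\xi^2$, it follows that
\[
\Big(\frac{\chi_k'}{\varphi_k'}\Big)'\geq\gamma'\Big(1-\frac{\xi^2}D-\frac{2k\xi^2(1-\xi^2)}{D^2}\Big)\geq\frac{1-\xi^2}2\,\gamma'>0 .
\]

Thus $\chi_k\circ\psi^{-1}$ is increasing and strictly convex in all three cases, and Jensen's inequality gives
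\[
\E\,\chi_k(\rho)\geq\chi_k\circ\psi^{-1}\big(\E\,\psi(\rho)\big).
\]
Together with \eqref{crofton}, \eqref{crofton2} and \eqref{two}, this proves the inequality. If equality holds, then it holds in one of the three applications of Jensen's inequality, so $\rho$ is constant. All projections of $\overline\Omega$ to $(n-k)$-dimensional subspaces are then centered balls of the same radius. Hence $w$ is constant.
\end{proof}

\begin{rema}
Proposition \ref{jensen} proves \eqref{ineq1} for $l=k$ and $l=k-1$ without static convexity. Combined with the inequalities $r_l\leq r_k$ of \cite{WZh}, it gives \eqref{ineq1} for all $l\leq k$ whenever $h_{ij}>0$ and $u>0$. We do not use this below.
\end{rema}

\section{Proof of Theorem \ref{main}}

It remains to prove (C), which does not involve the weight.

\begin{prop}\label{dilation}
If $\Omega$ is static convex and $2\leq j\leq n-1$, then $r_{j-2}\leq\max\{r_j,s_j\}$.
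\end{prop}

\begin{proof}
In the Poincar\'e ball $\{|z|<1\}$, let $\Omega_\tau=e^\tau\Omega$ for $\tau\leq0$. The position vector $z$ is the vector field $\sinh r\,\partial_r$, so this family moves with normal speed $u$.

Each $\Omega_\tau$ is static convex. Indeed, the conformal factor is $2/(1-|z|^2)=1+V$. So in terms of the Euclidean normal $N$ and principal curvatures $\kappa_i^E$ we have $u=(1+V)\,z\cdot N$ and $\kappa_i=(\kappa_i^E+u)/(1+V)$. Thus $\kappa_i>u/V$ is equivalent to $\kappa_i^E>u/V=2z\cdot N/(1+|z|^2)$. Static convexity of $\Omega_\tau$ therefore means that
\[
\kappa_i^E>\frac{2\,z\cdot N}{e^{-2\tau}+|z|^2}>0\qquad\text{on }\Sigma,
\]
and for $\tau\leq0$ this follows from the case $\tau=0$.

From now on all quantities refer to $\Omega_\tau$, and $\Sigma_\tau=\partial\Omega_\tau$. By \eqref{var}, $dW_i/d\tau=U_i$. Put $M=\int_{\Sigma_\tau}H_{j-1}\,d\mu$. Multiplying \eqref{div} by $V$ and integrating by parts gives $\int uVH_j\,d\mu\geq\int V^2H_{j-1}\,d\mu$. Hence, by Lemma \ref{mixed}(iii) and the Cauchy-Schwarz inequality,
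\[
\frac{dU_j}{d\tau}\geq\int_{\Sigma_\tau}\big(ju^2+(n-j)V^2\big)H_{j-1}\,d\mu\geq\frac{jU_{j-1}^2+(n-j)U_j^2}M .
\]
By Lemma \ref{mixed}(i), this yields
\begin{equation}\label{logU}
\frac d{d\tau}\log U_j\geq\frac{jU_{j-2}+(n-j)U_j}M .
\end{equation}

Let $t=t(\tau)=r_{j-2}(\Omega_\tau)$. Then $f_{j-2}'(t)\,\dot t=U_{j-2}>0$, where $\dot t=dt/d\tau$, and $t\to0$ as $\tau\to-\infty$. Define
\[
a(\tau)=W_j-f_j(t),\qquad b(\tau)=\log U_j-\log\varphi_j(t).
\]
We must show that $a(0)$ and $b(0)$ are not both negative.

Consider any $\tau$ at which $a<0$ and $b<0$. Since $s_j<t$, Lemma \ref{mixed}(i) and (ii) give
\[
\frac{U_{j-2}}{U_j}\leq\Big(\frac{U_{j-1}}{U_j}\Big)^2\leq\tanh^2t .
\]
Since $W_j<f_j(t)$ and $W_{j-2}=f_{j-2}(t)$, formula \eqref{rec} for $\Omega_\tau$ and for $B_t$ gives $M\leq f_{j-1}'(t)$. Using \eqref{logU} and $f_i'=f_{i-1}'\coth$, we obtain
\begin{align*}
\frac{dW_j}{d\tau}&=U_j\geq\coth^2t\;f_{j-2}'(t)\,\dot t=\frac d{d\tau}f_j(t),\\
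\frac d{d\tau}\log U_j&\geq\big(j+(n-j)\coth^2t\big)\frac{f_{j-2}'(t)}{f_{j-1}'(t)}\,\dot t
=\big(j\tanh t+(n-j)\coth t\big)\dot t=\frac d{d\tau}\log\varphi_j(t).
\end{align*}
So $a$ and $b$ have non-negative derivatives wherever both are negative.

Suppose that $a(0)<0$ and $b(0)<0$. On the maximal interval $(\tau_0,0]$ where both are negative, we have $a\leq a(0)$ and $b\leq b(0)$. By continuity, $\tau_0=-\infty$. Hence $0\leq W_j(\Omega_\tau)\leq f_j(t(\tau))+a(0)$ for all $\tau\leq0$. The right side tends to $a(0)<0$ as $\tau\to-\infty$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Let $R=\max\{r_k,r_{k-1},s_k\}$. By Lemma \ref{mixed}(ii), $s_j\leq R$ for $0\leq j\leq k$. Proposition \ref{dilation} and downward induction, starting from $r_k,r_{k-1}\leq R$, then give $r_l\leq R$ for $0\leq l\leq k$. Since $\chi_k$ is increasing, Proposition \ref{jensen} yields
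\[
\int_\Sigma f(\Phi)H_k\,d\mu\geq\chi_k(R)\geq\max\{\chi_k(r_0),\dots,\chi_k(r_k),\chi_k(s_0)\}.
\]
As $r_l=f_l^{-1}(W_l(\Omega))$ and $s_0=h^{-1}(\int_\Omega\cosh r\,dv)$, these are \eqref{ineq1} and \eqref{ineq2}. Equality in any one of them forces equality in Proposition \ref{jensen}, so $\Omega$ is a ball centered at the origin. Conversely, such balls give equality by the definitions of $\chi_k$, $f_l$ and $h$.\qed

\end{document}
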